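# Algebraic fibring of group extensions by folding an infinite cyclic cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short direct proof of the theorem of Kochloukova and Vidussi on higher algebraic fibring of group extensions. It uses neither Σ-invariants nor the finiteness criteria of Kuckuck and Kochloukova–Lima. One cell-by-cell construction proves the $F_n$ and $FP_n$ versions together.

## 1. The theorem and its earlier proofs

A *discrete character* is a homomorphism to $\mathbb R$ with infinite cyclic image. Throughout, "type $n$" means either $F_n$ everywhere or $FP_n$ everywhere. "Type $\infty$" means type $n$ for all $n$, and $\infty-1=\infty$.

**Theorem** (Kochloukova–Vidussi [KV, Theorem 1.1]). *Let $1\le n\le\infty$. Let $1\to K\to G\to\Gamma\to1$ be exact, with $K$ and $G$ of type $n$ and $\Gamma^{ab}$ infinite. Let $\phi$ be a discrete character of $K$ that extends to a homomorphism $G\to\mathbb R$, and suppose that $N=\ker\phi$ has type $n-1$. Then $\phi$ extends to a discrete character $\psi$ of $G$ whose kernel $M$ has type $n$.*

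### Earlier proofs

The case $n=1$ is due to Friedl and Vidussi [FV], after a special case by Kropholler and Walsh [KW]. The proof of the general case in [KV] passes to an iterated amalgam that maps onto $G$. It uses four substantial results, each in a homotopical and a homological version:

1. the Bieri–Renz criterion, which expresses finiteness properties of kernels through Σ-invariants [BR, Re];
2. the openness of these invariants [BR, Re];
3. a combination theorem for the Σ-invariants of groups acting on trees (see [KV, §2]);
4. a finiteness criterion for extensions, due to Kuckuck [Ku] for $F_n$ and, by spectral sequences, to Kochloukova and Lima [KL] for $FP_n$.

Kochloukova and Vidussi remark that they know no simple argument for the last step when $n>2$. Li and Sánchez Saldaña [LS, Corollary 1.5] recently gave a short proof of a generalisation of item 4, written out for $F_n$. One can also avoid item 3 by applying item 4 to $M\cap\langle K,t\rangle$ for a suitable $t\in G$. This is the simplest route I know from existing results, and it still needs items 1, 2 and 4.

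### What is new

The proof below cites none of items 1–4 and needs no auxiliary group. Its only inputs are three standard facts, stated in §2, on which the earlier route also relies.

The new ingredient is the folding lemma of Step 2. A classifying space for $N$ is an infinite cyclic cover of one for $K$. For suitable $\psi$, two elements of $M$ act by conjugation so as to push the two ends of this cover towards its middle. When we map the cover to a classifying space for $M$, one cell at a time, we can therefore reuse on each distant cell the choices made nearer the middle. Up to dimension $n$ only finitely many choices are made, so the image is finite.

Three ideas are borrowed. Choosing $\psi$ far out in the direction of a character of $\Gamma$ comes from [KW, FV, KV]. Height-shifting maps go back to [BR]. Starting from the standard model of an extension and removing the $n$-cells of the fibre, as in Step 3, is the strategy of [Ku, LS].

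## 2. Conventions and standard facts

The proof can be read using either column of this dictionary.

| | $F_n$ | $FP_n$ |
|---|---|---|
| *model* for a group $H$ | contractible CW complex on which $H$ acts, permuting the cells freely | free $\mathbb ZH$-resolution of $\mathbb Z$ with a chosen basis |
| *cell* | open cell | $H$-translate of a basis element |
| *map* | cellular map | augmentation-preserving chain map |
| *homotopy* | cellular homotopy | chain homotopy |
| a set *meets* a cell | they intersect | the cell has nonzero coefficient in some element of the set |
| *$q$-connected* | as usual | the augmented complex is exact in degrees $\le q$ |

The boundary $\partial e$ of a cell meets only finitely many cells. So does the image of a cell under a map or homotopy.

A complex is *$H$-finite* if it has finitely many $H$-orbits of cells. For finite $n$, the group $H$ has type $n$ exactly when it has a model $X$ whose $n$-skeleton $X^{(n)}$ is $H$-finite. Such a model can be chosen with one orbit of $0$-cells. See [Ge, §7.2] and [Br, VIII.4].

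**(A) Comparison** ([Br, I.7], [Ge, §7.1]). *Let $X,Y$ be models for $H,H'$, and let $H\to H'$ be a homomorphism. Then there is an equivariant map $X\to Y$. Any two equivariant maps $X^{(q)}\to Y$ are equivariantly homotopic in $Y^{(q+1)}$.*

We also use the way the map is built. Once defined on $X^{(q-1)}$, it extends over a $q$-cell because $Y^{(q)}$ is $(q-1)$-connected. It then extends over the orbit of that cell by equivariance.

**(B) The standard model of an extension** ([Wa], [Ge, §§6.1, 7.1]; see also [LS, Theorem 2.2], [CS, §3.1]). *Let $1\to N\to M\to Q\to1$ be any exact sequence of groups. Let $A,Z$ be models for $N,Q$, where $Z$ has one orbit of $0$-cells. Then $M$ has a model $Y$ with one orbit of $(p+q)$-cells for each pair consisting of an orbit of $p$-cells of $Z$ and an orbit of $q$-cells of $A$. It contains $A$ as an $N$-subcomplex, and the cells with $p=0$ are the $M$-translates of the cells of $A$.*

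This is the usual construction showing that type $n$ is closed under extensions.

**(C) Quotients.** *If $G$ has type $n$ and a normal subgroup $K$ has type $n-1$, then $G/K$ has type $n$. Hence so do its subgroups of finite index.*

For $F_n$ this is [Ge, Theorem 7.2.21]. For $FP_n$ we recall the argument. By induction, $G/K$ has a model $Z$ that is finitely generated in degrees $<n$. Then so is the model $W$ for $G$ given by (B), and $\partial W_n$ is finitely generated by Schanuel's lemma. By construction $W$ maps onto $Z$, so $\partial Z_n$ is finitely generated too.

## 3. Proof of the theorem

Rescale so that $\phi(K)=\mathbb Z$, and choose $u\in K$ with $\phi(u)=1$. Let $c\colon G\to\mathbb R$ extend $\phi$. After composing with a $\mathbb Q$-linear projection $\mathbb R\to\mathbb Q$, we may assume that $c$ takes rational values.

Since $\Gamma^{ab}$ is finitely generated and infinite, there are a homomorphism $\alpha\colon G\to\mathbb Z$ vanishing on $K$ and an element $t\in G$ with $\alpha(t)=1$. For an integer $k$, to be chosen below, put
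$$\psi=c+(k-c(t))\,\alpha,\qquad M=\ker\psi .$$
Then $\psi$ extends $\phi$ and $\psi(t)=k$. It is discrete, because $\psi(G)$ is a nonzero finitely generated subgroup of $\mathbb Q$.

We have $M\cap K=N$, and $M/N$ is a subgroup of $\Gamma$ of finite index $[\psi(G):\mathbb Z]$. So $M/N$ has type $n$ by (C). If $n=\infty$, then (B) shows that $M$ has type $\infty$, for any $k$. From now on $n$ is finite.

### Step 1. Pushing both ends inwards

Let $X$ be a model for $K$ with $K$-finite $n$-skeleton. Give one cell in each $K$-orbit height $0$, and extend by
$$h(ae)=h(e)+\phi(a)\qquad(a\in K).$$
The cells of $X^{(n)}$ of any given height form finitely many $N$-orbits.

For $\varepsilon=\pm1$, (A) gives a map $\theta_\varepsilon\colon X\to X$ with $\theta_\varepsilon(ax)=t^{\varepsilon}at^{-\varepsilon}\,\theta_\varepsilon(x)$ for all $a\in K$. There is an integer $r\ge0$ such that, for every cell $e$ of $X^{(n)}$,
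$$|h(e')-h(e)|\le r\quad\text{whenever }\partial e,\ \theta_{1}(e)\text{ or }\theta_{-1}(e)\text{ meets }e'. \tag{1}$$
Indeed, $\phi(t^\varepsilon at^{-\varepsilon})=\phi(a)$ because $\phi$ extends to $G$. So it suffices to satisfy (1) for one cell in each of finitely many $K$-orbits.

**Choose any integer $k>r$**, and put
$$s_\varepsilon=u^{-\varepsilon k}t^{\varepsilon}\in M,\qquad f_\varepsilon=u^{-\varepsilon k}\theta_\varepsilon\colon X\to X.$$
Then
$$f_\varepsilon(ax)=s_\varepsilon as_\varepsilon^{-1}f_\varepsilon(x)\qquad(a\in K). \tag{2}$$
On $X^{(n)}$, the map $f_\varepsilon$ lowers $\varepsilon h$ by at least $k-r>0$ and by at most $k+r$. Thus, for cells of $X^{(n)}$,
$$\text{if }\varepsilon h(e)>k+r\text{ and }f_\varepsilon(e)\text{ meets }e',\text{ then }|h(e')|<|h(e)|. \tag{3}$$

### Step 2. Folding

**Lemma.** *For every model $Y$ for $M$, there is an $N$-equivariant map $g\colon X^{(n)}\to Y$ whose image meets only finitely many $M$-orbits of cells.*

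*Proof.* Call a $q$-cell $e$ of $X^{(n)}$ *far* if $|h(e)|>k+(q+1)r$, and *near* otherwise. The *sign* of a far cell is the sign of its height. The near cells form finitely many $N$-orbits. By (1), the boundary of a far cell meets only far cells of the same sign.

We construct $g$ so that
$$g=s_\varepsilon^{-1}\circ g\circ f_\varepsilon\quad\text{on every far cell of sign }\varepsilon. \tag{4}$$
Treat the $N$-orbits of cells in order of dimension, and within each dimension in order of increasing $|h|$. Over an orbit of near cells, extend $g$ arbitrarily, as in (A). Over an orbit of far cells, take (4) as the definition. This is legitimate for three reasons:

- The right side is already defined, by (3) and because $f_\varepsilon$ preserves skeleta.
- It is $N$-equivariant, by (2) and because $s_\varepsilon$ normalises $N$.
- It agrees with $g$ on the boundary of each cell in the orbit, because (4) already holds there.

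By (3), (4) and induction on $|h|$, every cell met by the image of $g$ is an $M$-translate of a cell met by $g(e)$ for some near cell $e$. Such cells lie in finitely many $M$-orbits. ∎

### Step 3. Discarding all but finitely many orbits of $n$-cells

Let $A$ be a model for $N$ with $N$-finite $(n-1)$-skeleton. Since $M/N$ has type $n$, (B) gives a model $Y\supseteq A$ for $M$ such that $Y^{(n-1)}$ is $M$-finite and only finitely many orbits of $n$-cells contain no cell of $A$.

Compose an $N$-equivariant map $A^{(n)}\to X^{(n)}$ with the map of the lemma, obtaining $g'\colon A^{(n)}\to Y$. By (A), there is an $N$-equivariant homotopy $D$ in $Y^{(n)}$ from the inclusion of $A^{(n-1)}$ to $g'|_{A^{(n-1)}}$. Since $A^{(n-1)}$ is $N$-finite, the image of $D$ meets only finitely many orbits of cells. Hence some $M$-finite invariant subcomplex $L\subseteq Y^{(n)}$ contains

- the skeleton $Y^{(n-1)}$,
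- every $n$-cell that is not a translate of a cell of $A$, and
- the images of $g'$ and $D$.

The boundary of any $n$-cell $e$ of $A$ can be filled in $L$: the homotopy $D$ moves it to its image under $g'$, which is filled by $g'(e)$. In chains, this reads $\partial e=\partial(D\partial e+g'e)$.

Translating by $M$, we see that the boundary of every $n$-cell outside $L$ can be filled in $L$. These fillings define a retraction $Y^{(n)}\to L$. Since $Y^{(n)}$ is $(n-1)$-connected, so is $L$.

Attaching free orbits of cells of dimension $>n$ now turns $L$ into a model for $M$ with $n$-skeleton $L$. Thus $M$ has type $n$. ∎

## 4. Remarks

**Which extensions work.** For finite $n$, Step 1 defines a constant $r=r(t)$ for any $t\in G$. The proof then applies to every discrete extension $\psi$ for which $\psi(t)$ is an integer greater than $r(t)$.

For $d\ge1$, the maps $\theta_{\pm1}^{\,d}$ and the constant $d\,r(t)$ serve for both $t^d$ and $t^{-d}$. Clearing the denominator of $\psi(t)$, we see that $|\psi(t)|>r(t)$ is enough. Letting $t$ run through a finite generating set of $G$ shows that *every discrete extension of $\phi$ outside a bounded subset of $\operatorname{Hom}(G,\mathbb R)$ has kernel of type $n$.* This recovers the cones of characters in [KV, Remark 3.3]. For $n=\infty$, every discrete extension works.

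**The criteria of Kuckuck and Kochloukova–Lima follow from Step 3.** Let $N$ be any normal subgroup of a group $M$, with $N$ of type $n-1$ and $M/N$ of type $n$. Suppose that the inclusion $N\to M$ factors through a group of type $n$. Mapping through a model for that group with finitely many orbits of cells in its $n$-skeleton produces a map $g'$ as in Step 3. So $M$ has type $n$. This is item 4 of §1, in the general form of [LS, Corollary 1.5], for both $F_n$ and $FP_n$.
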